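\documentclass[11pt]{article}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\e}{\varepsilon}

\title{Absolute continuity by halving the last Euler step}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fournier and Printems proved that a solution of a one-dimensional stochastic
differential equation with H\"older diffusion coefficient $\sigma$ and measurable
drift of linear growth has, at each positive time, a density on $\{\sigma\neq0\}$.
We give a direct proof. When the last Euler step is halved repeatedly, the
conditionally Gaussian densities of the approximations, weighted by $|\sigma|$,
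form a Cauchy sequence in $L^1$. No Fourier transform, smoothing lemma, cut-off or
optimization of a parameter is needed, and every positive H\"older exponent is
allowed. The same argument yields their three other theorems, on random
coefficients, the stochastic heat equation and L\'evy noise, under weaker assumptions.
\end{abstract}

\section{Introduction}

The purpose of this paper is to give a simpler proof of the absolute continuity
results of Fournier and Printems \cite{FP}. Their basic theorem concerns the equation
$\mathrm{d}X_t=\sigma(X_t)\dd B_t+b(X_t)\dd t$. We keep their starting point, the
one-step approximation
\[
Z^\e=X_{t-\e}+\sigma(X_{t-\e})(B_t-B_{t-\e}),
\]
but we compare it with $Z^{\e/2}$ rather than with $X_t$. Given the past up to time
$t-\e/2$, \emph{both} $Z^\e$ and $Z^{\e/2}$ are Gaussian. If $\sigma$ is
$\theta$-H\"older, their means and standard deviations differ by about
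$\e^{(1+\theta)/2}$, while their spread is of order $\e^{1/2}$. This suggests that
their densities differ by about $\e^{\theta/2}$ in $L^1$, which is summable along
$\e=2^{-n}t$. The spread is in fact $|\sigma|\e^{1/2}$, and weighting the laws by
$|\sigma|$ cancels the resulting singularity exactly.

Let us describe the four settings of \cite{FP} and compare this argument with the
earlier ones.

\subsection*{Brownian equations with a H\"older diffusion coefficient}

Theorem 2.1 of \cite{FP} gives a density on $\{\sigma\ne0\}$ when $\theta>1/2$. Its
proof cuts the law off near the zeros of $\sigma$, bounds the Fourier transform by
choosing $\e$ as a function of the frequency, and concludes by Plancherel's theorem
and weak compactness.

The simplest later approach that we know is due to Debussche and Romito \cite{DR};
see also Debussche and Fournier \cite{DF} and the account by Romito \cite{R}. It tests
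the law against finite differences of H\"older functions, chooses $\e$ as a function of
the increment, and applies a smoothing lemma in Besov spaces. It covers all $\theta>0$
and all dimensions. Bally and Caramellino \cite{BC} reach logarithmic moduli of
continuity through an interpolation inequality proved with Hermite expansions.

All these proofs compare $X_t$ with $Z^\e$ in a weak sense, and then need an analytic
criterion to turn the comparison into a density. Here that stage disappears. Besides
the usual moment bounds, the proof uses one derivative of the Gaussian density and
the completeness of $L^1$. It consists of Lemmas \ref{lip} and \ref{halve} and the few
lines of Section \ref{sec:sde}. The range $\theta>0$ is not new, and the earlier
methods also give integrability or regularity of the density, which we do not pursue.

Several ingredients are borrowed. The frozen approximation and the estimates of its
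error come from \cite{FP}. Weighting the law by a power of the noise coefficient comes
from \cite{DF}; see \cite[Section 3.1]{R}. Lemma \ref{lip} is a weighted form of the
familiar total variation bound within a location--scale family. Series of successive
approximations enter the criterion of \cite{BC}, and our telescoping is a relative of
Lindeberg's replacement method, of the parametrix \cite{BK} and of the dyadic
refinements in the sewing lemma \cite{L}. What we have not seen elsewhere is the direct
$L^1$ comparison of two consecutive approximations as a proof of these theorems.

\subsection*{Random and path-dependent coefficients}

The proof makes no use of the Markovian form of the equation. It applies to an It\^o
process whose diffusion coefficient satisfies a Dini condition in $L^2(P)$ at the
single time $t$, and this contains \cite[Theorem 3.1]{FP}. Continuity alone would not
be enough, by the examples of Fabes and Kenig \cite{FK}.

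\subsection*{The heat equation with white noise}

We obtain \cite[Theorem 4.1]{FP} for every positive H\"older exponent, instead of
exponents above $1/2$. This equation is also treated by interpolation in \cite{BC}.

\subsection*{Equations with L\'evy noise}

We obtain \cite[Theorem 5.1]{FP}, with the thresholds on the H\"older exponents lowered
by $1/2$. The hypothesis on the noise concerns its characteristic exponent, so here we
use Plancherel's theorem, for the noise only. Multidimensional results for stable-like
noise are in \cite{DF,R}.

\medskip

Everything rests on the next two lemmas. Let $\|\cdot\|_k$ be the norm of $L^k(\R)$.
Call a probability density $p$ on $\R$ \emph{regular} if it is of class $C^1$ and
\[
I(p):=\int_\R|p'(z)|\dd z<\infty,\qquad J(p):=\int_\R|zp'(z)|\dd z<\infty .
\]
For the centered Gaussian density of variance $v$ we have $p'(z)=-zp(z)/v$, so that
\begin{equation}\label{gauss}
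I(p)\le v^{-1/2},\qquad J(p)=1 .
\end{equation}
For $m,s\in\R$, let $K_p(m,s)$ be the function $y\mapsto p((y-m)/s)$ if $s\ne0$, and
the zero function if $s=0$. If $D$ has density $p$, then in both cases $K_p(m,s)$ is
the density of $|s|$ times the law of $m+sD$.

\begin{lem}\label{lip}
If $p$ is regular, then for all real $m,m',s,s'$,
\[
\|K_p(m,s)-K_p(m',s')\|_1\le I(p)\,|m-m'|+J(p)\,|s-s'| .
\]
\end{lem}

\begin{proof}
For $s\neq0$, put $z=(y-m)/s$. The derivatives of $p((y-m)/s)$ in $m$ and $s$ are
$-p'(z)/s$ and $-zp'(z)/s$. Their norms in $L^1(\mathrm{d}y)$ are $I(p)$ and $J(p)$.
Integration along a segment proves the claim when $ss'>0$. Since
$\|K_p(m,s)\|_1=|s|$, it extends by continuity to $ss'=0$. If $ss'<0$, use the triangle
inequality through $(m,0)$.
\end{proof}

Throughout, we work on a filtered probability space $(\Omega,\F,(\F_s)_{s\ge0},P)$,
fix $t>0$, and set
\[
\e_n=2^{-n}t,\qquad t_n=t-\e_n\qquad(n\ge1).
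\]
Constants $C$ may depend on $t$ and on the data, but not on $n$. As in \cite{FP},
H\"older conditions are global.

\begin{lem}\label{halve}
Let $Y,S,N$ be real adapted processes such that $Y_{t_n},S_{t_n},N_{t_n}$ converge in
$L^1(P)$ to $Y_t,S_t,N_t$. Suppose that $N_t-N_{t_n}$ is independent of $\F_{t_n}$ and
has a regular density $p_n$. Put
\[
R_n=Y_{t_{n+1}}-Y_{t_n}-S_{t_n}(N_{t_{n+1}}-N_{t_n}),
\]
\[
d_n=I(p_{n+1})\,\E|R_n|+J(p_{n+1})\,\E|S_{t_{n+1}}-S_{t_n}| .
\]
If $\sum_n d_n<\infty$, then the measure $A\mapsto\E[|S_t|\mathbf 1_A(Y_t)]$ has a
density $f$. In particular, if $S_t=\sigma(Y_t)$ for a Borel function $\sigma$, the law
of $Y_t$ has the density $f/|\sigma|$ on $\{\sigma\ne0\}$.
\end{lem}

\begin{proof}
Write the same random variable in two ways:
\[
Z_n:=Y_{t_n}+S_{t_n}(N_t-N_{t_n})=(Y_{t_{n+1}}-R_n)+S_{t_n}(N_t-N_{t_{n+1}}).
\]
Condition on $\F_{t_n}$ in the first expression and on $\F_{t_{n+1}}$ in the second.
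This gives two formulas, equal almost everywhere, for the density of the measure
$A\mapsto\E[|S_{t_n}|\mathbf 1_A(Z_n)]$:
\[
f_n=\E\big[K_{p_n}(Y_{t_n},S_{t_n})\big]
=\E\big[K_{p_{n+1}}(Y_{t_{n+1}}-R_n,S_{t_n})\big].
\]
Use the first formula for $f_{n+1}$ and the second for $f_n$. By Lemma \ref{lip},
\[
\|f_{n+1}-f_n\|_1\le
\E\big\|K_{p_{n+1}}(Y_{t_{n+1}},S_{t_{n+1}})-K_{p_{n+1}}(Y_{t_{n+1}}-R_n,S_{t_n})\big\|_1
\le d_n .
\]
Hence $f_n$ converges in $L^1(\R)$ to some $f$. As $Z_n\to Y_t$ in probability, for
every bounded continuous $\varphi$ we have
\[
\int_\R\varphi(y)f(y)\dd y=\lim_n\E[|S_{t_n}|\varphi(Z_n)]=\E[|S_t|\varphi(Y_t)].
\qedhere
\]
\end{proof}

Sections \ref{sec:sde}--\ref{sec:levy} treat the four settings in the order above and
can be read separately. In each of them it only remains to choose $Y,S,N$ and to bound
$d_n$.

\section{Brownian SDEs}\label{sec:sde}

Let $B$ be an $(\F_s)$-Brownian motion, let $x\in\R$, and let $X$ be a continuous
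adapted solution of
\begin{equation}\label{sde}
X_s=x+\int_0^s\sigma(X_u)\dd B_u+\int_0^sb(X_u)\dd u,\qquad s\ge0 .
\end{equation}
The main theorem of \cite{FP} is the case $\theta>1/2$ of the following statement.

\begin{theo}\label{th:sde}
Let $\sigma$ be $\theta$-H\"older for some $\theta\in(0,1]$, and let $b$ be measurable
with at most linear growth. For every $t>0$, the law of $X_t$ has a density on
$\{\sigma\ne0\}$.
\end{theo}

As in the later sections, the statement concerns any given solution; uniqueness plays
no role.

\begin{proof}
We apply Lemma \ref{halve} with $Y=X$, $S=\sigma(X)$ and $N=B$.

\emph{Step 1.} Both coefficients have at most linear growth. The It\^o isometry and
Gronwall's lemma, applied up to the exit times of bounded intervals, give
$\sup_{s\le t}\E X_s^2<\infty$. By \eqref{sde}, and then by Jensen's inequality, for
$0\le r\le s\le t$,
\[
\E(X_s-X_r)^2\le C(s-r),\qquad \E(S_s-S_r)^2\le C(s-r)^\theta .
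\]
In particular, the convergences required in Lemma \ref{halve} hold.

\emph{Step 2.} We have
\[
R_n=\int_{t_n}^{t_{n+1}}(S_s-S_{t_n})\dd B_s+\int_{t_n}^{t_{n+1}}b(X_s)\dd s,
\]
so $\E|R_n|\le C\e_n^{(1+\theta)/2}+C\e_n$. By \eqref{gauss},
\[
d_n\le\e_{n+1}^{-1/2}\,\E|R_n|+\E|S_{t_{n+1}}-S_{t_n}|\le C\e_n^{\theta/2},
\]
which is summable.
\end{proof}

The proof also constructs the density. It equals $f/|\sigma|$, where
$\|f-f_n\|_1\le C\e_n^{\theta/2}$ and
\[
f_n(y)=\frac1{\sqrt{2\pi\e_n}}\,
\E\Big[\mathbf 1_{\{\sigma(X_{t_n})\ne0\}}
\exp\Big(-\frac{(y-X_{t_n})^2}{2\e_n\sigma^2(X_{t_n})}\Big)\Big].
\]

\section{Random and path-dependent coefficients}\label{sec:ito}

Let $B$ be as before, let $S$ and $\beta$ be progressively measurable, and consider
\begin{equation}\label{ito}
X_s=x+\int_0^sS_u\dd B_u+\int_0^s\beta_u\dd u .
\end{equation}

\begin{theo}\label{th:ito}
Suppose that $\sup_{s\le t}\E[S_s^2+|\beta_s|]<\infty$ and that
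\[
\int_0^t\frac{\omega(\e)}{\e}\dd\e<\infty,\qquad\text{where}\quad
\omega(\e)=\sup_{t-\e\le s\le t}\big(\E(S_t-S_s)^2\big)^{1/2}.
\]
Then $P(X_t\in A,\ S_t\ne0)=0$ for every Borel set $A$ of Lebesgue measure zero.
\end{theo}

The equations of \cite[Section 3]{FP} are obtained by taking
\begin{equation}\label{coef}
S_s=\sigma(X_s)\,\kappa\big(s,(X_u)_{u\le s},H_s\big),\qquad
\beta_s=b\big(s,(X_u)_{u\le s},H_s\big),
\end{equation}
where $\sigma,\kappa,b$ are measurable and $H$ is a predictable process with values in
a normed space. For a continuous path $w$, write
$a(s,w,h)=\sigma(w_s)\kappa(s,(w_u)_{u\le s},h)$.

\begin{cor}\label{cor}
Let $\eta>0$ and $\theta_1,\theta_2,\theta_3\in(0,1]$. Suppose that $\kappa$ never
vanishes and that, for $0\le r\le s\le t$, all continuous paths $w$ and all $h,h'$,
\begin{gather*}
\E\|H_s\|^2\le C,\qquad \E\|H_s-H_r\|^2\le C(s-r)^\eta,\\
|a(s,w,h)|+|b(s,(w_u)_{u\le s},h)|\le C\Big(1+\sup_{u\le s}|w_u|+\|h\|\Big),\\
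|a(s,w,h)-a(r,w,h')|\le
C\Big((s-r)^{\theta_1}+\sup_{r\le u\le s}|w_u-w_r|^{\theta_2}+\|h-h'\|^{\theta_3}\Big).
\end{gather*}
If $X$ is a continuous adapted solution of \eqref{ito}--\eqref{coef}, then the law of
$X_t$ has a density on $\{\sigma\neq0\}$.
\end{cor}

Theorem 3.1 of \cite{FP} requires in addition that $2\theta_1$, $\theta_2$ and
$\eta\theta_3$ exceed $1/2$, that $\kappa$ have a positive lower bound, and that
$\sigma$ itself be H\"older with exponent above $1/2$.

\begin{proof}[Proof of Theorem \ref{th:ito}]
Since $\omega$ is nondecreasing, the Dini condition gives
$\sum_n\omega(\e_n)<\infty$. Take $Y=X$ and $N=B$ in Lemma \ref{halve}; the required
convergences follow at once from the assumptions. For $s\in[t_n,t]$ we have
$\E(S_s-S_{t_n})^2\le4\omega(\e_n)^2$. As
\[
R_n=\int_{t_n}^{t_{n+1}}(S_s-S_{t_n})\dd B_s+\int_{t_n}^{t_{n+1}}\beta_s\dd s,
\]
we get $\E|R_n|\le2\e_{n+1}^{1/2}\omega(\e_n)+C\e_{n+1}$. By \eqref{gauss},
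$d_n\le4\omega(\e_n)+C\e_n^{1/2}$, which is summable. Hence
$\E[|S_t|\mathbf 1_A(X_t)]=0$ for every null set $A$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The growth condition, Doob's inequality and Gronwall's lemma (after stopping) give
$\E\sup_{s\le t}X_s^2<\infty$. Consequently
$\sup_{s\le t}\E[S_s^2+\beta_s^2]<\infty$ and
$\E\sup_{s\le u\le t}(X_u-X_s)^2\le C(t-s)$. Jensen's inequality now yields
\[
\omega(\e)^2\le C\big(\e^{2\theta_1}+\e^{\theta_2}+\e^{\eta\theta_3}\big).
\]
So Theorem \ref{th:ito} applies, and $\{S_t\ne0\}=\{\sigma(X_t)\ne0\}$.
\end{proof}

\section{The heat equation with white noise}\label{sec:heat}

Let $W$ be an $(\F_s)$ space--time white noise on $\R_+\times[0,1]$, and let
$U_0\in L^\infty([0,1])$ be deterministic. The Neumann heat kernel on $[0,1]$ is
\[
G_u(y,z)=\frac1{\sqrt{4\pi u}}\sum_{j\in\mathbb Z}
\Big(e^{-(z-y-2j)^2/(4u)}+e^{-(z+y-2j)^2/(4u)}\Big),\qquad u>0,
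\]
and we put $G_u=0$ for $u\le0$. Let $(U(r,y))_{r>0,\,y\in[0,1]}$ be a continuous
adapted solution of $\partial_rU=\partial_{yy}U+b(U)+\sigma(U)\dot W$, in the sense that
\begin{equation}\label{mild}
\begin{split}
U(r,y)={}&\int_0^1G_r(y,z)U_0(z)\dd z+\int_0^r\!\!\int_0^1G_{r-s}(y,z)\,b(U(s,z))\dd z\dd s\\
&+\int_0^r\!\!\int_0^1G_{r-s}(y,z)\,\sigma(U(s,z))\,W(\mathrm{d}s,\mathrm{d}z).
\end{split}
\end{equation}

\begin{theo}\label{th:heat}
Let $\sigma$ be $\theta$-H\"older for some $\theta\in(0,1]$, and let $b$ be measurable
with at most linear growth. For every $t>0$ and $x\in[0,1]$, the law of $U(t,x)$ has a
density on $\{\sigma\ne0\}$.
\end{theo}

The kernels $G_u$ are symmetric, have mass one and form a semigroup. We need two
standard bounds, valid for $u,r,s\in(0,t]$ and $y,z\in[0,1]$:
\begin{gather}
(4\pi u)^{-1/2}e^{-(y-z)^2/(4u)}\le G_u(y,z)\le Cu^{-1/2}e^{-(y-z)^2/(4u)},\label{G1}\\
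\int_0^t\!\!\int_0^1\big(G_{s-v}(y,w)-G_{r-v}(z,w)\big)^2\dd w\dd v
\le C\big(|s-r|^{1/2}+|y-z|\big).\label{G2}
\end{gather}
The first is read off the series, and its lower bound holds for all $u>0$. For the
second, see \cite{W} and \cite[Lemma B1]{BMS}.

\begin{proof}[Proof of Theorem \ref{th:heat}]
\emph{Step 1.} We recall the proof of the classical estimates
\begin{equation}\label{Umom}
\sup_{0<r\le t,\ y\in[0,1]}\E U(r,y)^2<\infty,\qquad
\E\big(U(s,y)-U(r,z)\big)^2\le C\big(|s-r|^{1/2}+|y-z|\big),
\end{equation}
the second one for $r,s\in[t/2,t]$. The integrals in \eqref{mild} exist at time $t+1$,
and $G_{t+1-s}$ is bounded below for $s\in[0,t]$. Hence
$A_r=\int_0^r\int_0^1(\sigma^2+|b|)(U(s,z))\dd z\dd s$ is a.s.\ finite for $r\le t$. Put
\[
\tau_k=\inf\{r\le t:A_r\ge k\},\qquad u_k(r,y)=\E[U(r,y)^2\mathbf 1_{\{r<\tau_k\}}],
\]
with $\inf\emptyset=\infty$. Since $\sup_z\int_0^t\int_0^1G_r(y,z)^2\dd y\dd r<\infty$,
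Minkowski's inequality and the It\^o isometry show that $u_k$ is integrable on
$(0,t]\times[0,1]$. Linear growth and the bound $G_u^2\le Cu^{-1/2}G_u$ give, with $C$
independent of $k$,
\[
u_k(r,y)\le C+C\int_0^r\!\!\int_0^1(r-s)^{-1/2}G_{r-s}(y,z)\,u_k(s,z)\dd z\dd s .
\]
The threefold composition of this kernel is $2\pi(r-s)^{1/2}G_{r-s}(y,z)$, which is
bounded. Iteration therefore gives
$u_k(r,y)\le C+C\int_0^r\int_0^1u_k(s,z)\dd z\dd s$. By Gronwall's lemma $u_k\le C$, and
letting $k\to\infty$ proves the first estimate. The second follows from the first and
\eqref{G2}, because the term containing $U_0$ is Lipschitz on $[t/2,t]\times[0,1]$.

\emph{Step 2.} Put $S_s=\sigma(U(s,x))$ and
\[
N_s=\int_0^s\!\!\int_0^1G_{t-u}(x,z)\,W(\mathrm{d}u,\mathrm{d}z).
\]
Let $Y_s$ be the right-hand side of \eqref{mild} at $(r,y)=(t,x)$, with both time
integrals restricted to $[0,s]$. Then $Y_t=U(t,x)$ and $S_t=\sigma(Y_t)$, and the
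convergences in Lemma \ref{halve} follow from \eqref{Umom}. The variable $N_t-N_{t_n}$
is independent of $\F_{t_n}$ and centered Gaussian, with variance
\[
\int_0^{\e_n}G_{2u}(x,x)\dd u\ge(\e_n/2\pi)^{1/2}.
\]
Thus $I(p_{n+1})\le C\e_n^{-1/4}$ and $J(p_{n+1})=1$.

\emph{Step 3.} We have
\begin{align*}
R_n={}&\int_{t_n}^{t_{n+1}}\!\!\int_0^1G_{t-s}(x,z)
\big[\sigma(U(s,z))-\sigma(U(t_n,x))\big]W(\mathrm{d}s,\mathrm{d}z)\\
&+\int_{t_n}^{t_{n+1}}\!\!\int_0^1G_{t-s}(x,z)\,b(U(s,z))\dd z\dd s .
\end{align*}
By \eqref{Umom} and \eqref{G1},
\[
\E|R_n|\le C\Big(\int_0^{\e_n}\!\!\int_0^1G_u(x,z)^2
\big(\e_n^{\theta/2}+|x-z|^\theta\big)\dd z\dd u\Big)^{1/2}+C\e_n
\le C\e_n^{(1+\theta)/4},
\]
and $\E|S_{t_{n+1}}-S_{t_n}|\le C\e_n^{\theta/4}$. Hence $d_n\le C\e_n^{\theta/4}$, and
Lemma \ref{halve} applies.
\end{proof}

\section{SDEs with L\'evy noise}\label{sec:levy}

Let $L$ be a centered, square-integrable $(\F_s)$-L\'evy process with no Brownian part
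and with L\'evy measure $\nu$. Let $X$ be a c\`adl\`ag adapted solution of
\[
X_s=x+\int_0^s\sigma(X_{u-})\dd L_u+\int_0^sb(X_u)\dd u .
\]
We assume that, for some $\lambda\in(0,2)$, $\gamma\in[1,2]$, $c>0$ and $\xi_0\ge0$,
\begin{equation}\label{nu}
\int(1-\cos\xi z)\,\nu(\mathrm{d}z)\ge c|\xi|^\lambda\quad\text{for }|\xi|\ge\xi_0,
\qquad\int|z|^\gamma\,\nu(\mathrm{d}z)<\infty .
\end{equation}
Since $1-\cos u\le2|u|^\gamma$, this forces $\lambda\le\gamma$.

\begin{theo}\label{th:levy}
Assume \eqref{nu}. Let $\sigma$ be $\theta$-H\"older with $\theta\in(0,1]$. Let $b$ be
$\alpha$-H\"older with $\alpha\in(0,1]$, or else measurable with at most linear growth,
in which case put $\alpha=0$. If
\begin{equation}\label{zeta}
\zeta:=\min(\theta,\ \gamma+\alpha-1)>\frac{3\gamma}{2\lambda}-\frac32,
\end{equation}
then, for every $t>0$, the law of $X_t$ has a density on $\{\sigma\ne0\}$.
\end{theo}

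Theorem 5.1 of \cite{FP} assumes \eqref{nu} with $\lambda>3/4$, together with
$\theta>3\gamma/(2\lambda)-1$ and, when $\lambda<3/2$,
$\alpha>3\gamma/(2\lambda)-\gamma$. When $\lambda\ge3/2$, one has
$\gamma-1\ge3\gamma/(2\lambda)-1$. In every case those assumptions give
$\zeta\ge3\gamma/(2\lambda)-1$, and hence \eqref{zeta}.

\begin{proof}[Proof of Theorem \ref{th:levy}]
We use Lemma \ref{halve} with
\[
Y_s=X_s+(t-s)\,b(X_s),\qquad S_s=\sigma(X_s),\qquad N_s=L_s .
\]

\emph{Step 1.} The Burkholder--Davis--Gundy inequality, the subadditivity of
$u\mapsto u^{\gamma/2}$ and \eqref{nu} give, for predictable locally bounded $V$,
\begin{equation}\label{bdg}
\E\Big|\int_r^sV_u\dd L_u\Big|^\gamma\le C\,\E\sum_{r<u\le s}|V_u\Delta L_u|^\gamma
\le C\int_r^s\E|V_u|^\gamma\dd u .
\end{equation}
In particular $\E|L_\e|\le C\e^{1/\gamma}$. Stopping and Gronwall's lemma yield
$\sup_{s\le t}\E|X_s|^\gamma<\infty$, and then $\E|X_s-X_r|^\gamma\le C(s-r)$ for
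$0\le r<s\le t$. Therefore
\begin{equation}\label{incr}
\E|S_s-S_r|^\gamma\le C(s-r)^\theta,\qquad\E|b(X_s)-b(X_r)|\le C(s-r)^{\alpha/\gamma},
\end{equation}
where the case $\alpha=0$ uses linear growth. The convergences in Lemma \ref{halve}
follow. Moreover,
\begin{align*}
R_n={}&\int_{t_n}^{t_{n+1}}(S_{s-}-S_{t_n})\dd L_s
+\int_{t_n}^{t_{n+1}}\big(b(X_s)-b(X_{t_n})\big)\dd s\\
&+\e_{n+1}\big(b(X_{t_{n+1}})-b(X_{t_n})\big),
\end{align*}
so \eqref{bdg} and \eqref{incr} give
$\E|R_n|\le C\e_n^{(1+\theta)/\gamma}+C\e_n^{1+\alpha/\gamma}\le C\e_n^{(1+\zeta)/\gamma}$.

\emph{Step 2.} We find a substitute for \eqref{gauss}. Let $0<\e\le t$. By \eqref{nu},
$|\E e^{i\xi L_\e}|\le Ce^{-c\e|\xi|^\lambda}$ for all $\xi$. So $L_\e$ has a smooth
density $q_\e$ with bounded derivatives, and Plancherel's theorem gives
\[
\|q_\e\|_2\le C\e^{-1/(2\lambda)},\qquad\|q_\e'\|_2\le C\e^{-3/(2\lambda)} .
\]
From $q_\e=q_{\e/2}*q_{\e/2}$ we get
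$zq_\e(z)=2\int wq_{\e/2}(w)\,q_{\e/2}(z-w)\dd w$. Differentiating in $z$ and using
Young's inequality, we obtain
\begin{equation}\label{young}
\|zq_\e'\|_k\le\|q_\e\|_k+C\e^{1/\gamma}\|q_{\e/2}'\|_k,\qquad k=1,2 .
\end{equation}
As $\lambda\le\gamma$, the case $k=2$ gives
$\|zq_\e'\|_2\le C\e^{1/\gamma-3/(2\lambda)}$. Apply the Cauchy--Schwarz inequality on
$\{|z|\le h\}$ and on $\{|z|>h\}$, with $h=\e^{1/\gamma}$:
\[
I(q_\e)\le(2h)^{1/2}\|q_\e'\|_2+(2/h)^{1/2}\|zq_\e'\|_2\le C\e^{-\rho},
\qquad\rho:=\frac3{2\lambda}-\frac1{2\gamma}\ge\frac1\gamma .
\]
The case $k=1$ of \eqref{young} then gives $J(q_\e)\le C\e^{1/\gamma-\rho}$.

\emph{Step 3.} Here $p_n=q_{\e_n}$, so the two previous steps yield
\[
d_n\le C\e_n^{-\rho}\e_n^{(1+\zeta)/\gamma}+C\e_n^{1/\gamma-\rho}\e_n^{\theta/\gamma}
\le C\e_n^{(1+\zeta)/\gamma-\rho}.
\]
Condition \eqref{zeta} says exactly that the last exponent is positive. Since
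$Y_t=X_t$, Lemma \ref{halve} completes the proof.
\end{proof}

\end{document}
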